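# Finite-sample theory for Bayesian prediction of extremes: from a given threshold to a self-consistent Peaks-Over-Threshold method

Claude

*Autonomous unpublished manuscript*

**Abstract.** The theory of Bayesian Peaks-Over-Threshold (POT) forecasting takes the threshold as given. A prior on the threshold is hard to use, because models with different thresholds describe different parts of the data. We construct a posterior distribution over Generalised Pareto models whose thresholds, scales and shapes may all depend on covariates and on the past. It needs no model for the bulk, and its predictive distribution has a product-limit formula. For every prior and every data-generating process, we prove a Hellinger oracle inequality above all thresholds at once. Our main theorem carries this guarantee beyond the range of the data. An explicit rule selects the threshold and forecasts extreme conditional quantiles as accurately as any model that fits the observable tail and has enough prior mass, up to a remainder. For every extreme value index above $-1/2$, the remainder is optimal up to a constant factor in the number of exceedances, the number of models and the target probability. No independence, stationarity or mixing is assumed. The rule has one tuning constant, which bounds the complexity of the covariate model, and we show that no method can dispense with it. A dynamic proportional tail model serves as an application.

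## 1 Introduction

### 1.1 Statistical model and its challenges

The practical aim of extreme value analysis is to name a level that the next observation will exceed with a very small probability $p$, given what is known today. Often $p$ is far below $1/n$, where $n$ is the length of the record. The POT method fits a Generalised Pareto (GP) law above a threshold and extrapolates it (Balkema and de Haan, 1974; Pickands, 1975). Since Davison and Smith (1990), it has been common to let the fitted tail vary with covariates; see Engelke, Gnecco and Sabourin (2026) for current methods.

Three difficulties arise together. First, the threshold is unknown. Belzile and Davison (2026) review more than forty ways of choosing it. Bayes' formula does not apply directly, since likelihoods at different thresholds refer to different data. The usual remedies are to model the bulk as well (Behrens, Lopes and Gamerman, 2004; Tancredi, Anderson and O'Hagan, 2006), or to compare all fits above one fixed validation threshold (Northrop, Attalides and Jonathan, 2017).

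Second, the form of the covariate effects is unknown, and a quantile that is never exceeded cannot be checked on held-out data. Third, environmental and financial records are dependent and nonstationary.

### 1.2 Objectives and contributions

Dombry, Padoan and Rizzelli (2023) gave Bayesian POT forecasting its asymptotic foundation. They treat independent and identically distributed (i.i.d.) data, with covariates entering through a proportional tail model. Padoan and Rizzelli (2025) study predictive densities, and Carl, Padoan and Rizzelli (2025) treat mixing series and heteroscedastic regression. In these works the number of exceedances is a given sequence, which must suit an unknown second-order behaviour. The classical theory of adaptive thresholds concerns i.i.d. samples, mostly with heavy tails (Drees and Kaufmann, 1998; Grama and Spokoiny, 2008; Boucheron and Thomas, 2015; Carpentier and Kim, 2015).

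We address the three difficulties with one procedure. Our contributions are:

1. a posterior over tail models with different thresholds, which uses no bulk model (Proposition 2.1);
2. an oracle inequality for its predictive distribution (Theorem 2.3);
3. an oracle inequality for conditional quantiles arbitrarily far beyond the data (Theorem 2.4);
4. a matching lower bound, and a proof that the single tuning constant is needed (Theorem 2.6 and Proposition 2.7).

To illustrate the third, which is the main result, take $N$ arbitrary POT forecasting methods and a budget $B$ of order $\log N$. Suppose that one of them, $\theta$, has a threshold with $k$ nominal exceedances. Suppose also that above this threshold its cumulative squared Hellinger distance from the truth is at most a small multiple of $B$. Without knowing $\theta$ or $k$, our forecast satisfies, with high probability and for all $p\le k/(en)$,

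$$
R_n(p)\le R_n^\theta(p)+C\sqrt{\frac Bk}\;K\Big(\log\frac{k}{np}\Big).
$$

Here $R_n(p)$ measures the relative error in the true conditional exceedance probability, and $R_n^\theta(p)$ is the error of $\theta$ near level $p$. The function $K$ is linear for heavy tails, quadratic for light tails and exponential for short tails. We know of no earlier oracle inequality of this kind for extrapolation.

Several ideas are borrowed. Scoring each expert by its own loss, and finding the forecast as a fixed point, is due to Chernov and Vovk (2009), who extend Freund et al. (1997). Kosoy (2017) proves asymptotic merging with incomplete models in a weak metric. Our fixed point is the self-consistency equation of Efron (1967), solved by the formula of Kaplan and Meier (1958). Averaging a likelihood ratio with one is a classical device (Birgé and Massart, 1993; van de Geer, 1993). The threshold rule combines Pickands' estimator, the parameter stability plot and the method of Lepski (1990).

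The results have limits. They concern errors averaged over time, since nothing can be promised at a single time with an unprecedented covariate. Our regression results use a second-order condition on densities, which is stronger than the quantile condition of Dombry, Padoan and Rizzelli (2023). We prove no Bernstein–von Mises theorem, and we do not optimise constants.

### 1.3 Workflow

Section 2 constructs the posterior and states the oracle inequalities and lower bounds. Section 3 applies them to extreme regression. All proofs are in the Supplement at the end.

## 2 The self-consistent Peaks-Over-Threshold approach

### 2.1 Background

Let $Y_1,Y_2,\dots$ be real random variables adapted to a filtration $(\mathcal F_t)$. The covariates used to forecast $Y_t$ are included in $\mathcal F_{t-1}$, and *predictable* means $\mathcal F_{t-1}$-measurable. Let $P_t$ be the law of $Y_t$ given $\mathcal F_{t-1}$, and write $\bar P_t(y)=P_t((y,\infty))$. Nothing else is assumed about the data in this section.

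We call $z=\log(1/p)$ the *depth* of an exceedance probability $p$. A *GP curve* with shape $\gamma\in\mathbb R$ is a function

$$
V(z)=u+\sigma\int_0^{z-J}e^{\gamma r}\,dr,\qquad z\in\mathbb R,
$$

where $u,J\in\mathbb R$ and $\sigma>0$. If $E$ is standard exponential and $J>0$, then $V(E)$ exceeds $u=V(J)$ with probability $e^{-J}$. The excess is GP with scale $\sigma$ and extreme value index $\gamma$.

A *tail model* $\theta$ is a predictable sequence of GP curves $V_{\theta,t}$ and depths $J_{\theta,t}>0$. Its threshold is $u_{\theta,t}=V_{\theta,t}(J_{\theta,t})$. It claims only that $Y_t\vee u_{\theta,t}$ has conditional law

$$
G_{\theta,t}=\text{law of }V_{\theta,t}(E\vee J_{\theta,t}).
$$

A tail model may be one parameter value of a regression model, or any algorithm refitted on past data. We fix a prior $\pi$ on a measurable space $\Theta$ of tail models, assumed jointly measurable in $\theta$ and the past.

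For a law $P$, let $P^u$ be the law of $Y\vee u$ when $Y\sim P$. Write $h^2(P,Q)=\int(\sqrt{dP}-\sqrt{dQ})^2$. The misspecification of $\theta$ above its own threshold is

$$
H_n(\theta)=\sum_{t=1}^n h^2\big(P_t^{u_{\theta,t}},G_{\theta,t}\big).
$$

### 2.2 Construction of the posterior distribution

Fix $t$, drop it from the notation, and let $\Pi$ be a probability measure on $\Theta$. The law $G_\theta$ has an atom $1-\tau_\theta$ at $u_\theta$, where $\tau_\theta=e^{-J_\theta}$. Let $g_\theta$ be its density above $u_\theta$, set to zero outside the open interval between $u_\theta$ and the upper endpoint. Put

$$
A(y)=\int G_\theta((-\infty,y))\,\Pi(d\theta),\qquad g(y)=\int g_\theta(y)\,\Pi(d\theta),
$$

$$
F(y)=\exp\Big(-\int_y^\infty\frac{g(v)}{A(v)}\,dv\Big),\qquad f=\frac{Fg}{A}. \tag{1}
$$

We use the conventions $0/0=0$, $x/\infty=0$, and $x/0=\infty$ for $x>0$.

Each model is completed below its threshold by $F$ itself. That is, $F_\theta$ is the distribution function that agrees with that of $G_\theta$ on $[u_\theta,\infty)$ and equals $(1-\tau_\theta)F(y)/F(u_\theta)$ for $y<u_\theta$. Its likelihood ratio to $F$ is

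$$
\ell_\theta(y)=\begin{cases}g_\theta(y)/f(y),&y>u_\theta,\\ (1-\tau_\theta)/F(u_\theta),&y\le u_\theta.\end{cases}
$$

**Proposition 2.1.** *The function $F$ is the distribution function of a law on $[-\infty,\infty)$ with density $f$ on $\mathbb R$. Moreover:*

- *(Normalisation) $\int\ell_\theta(y)\,\Pi(d\theta)\le1$ for every $y\in\mathbb R$.*
- *(Self-consistency) $F=\int F_\theta\,\Pi(d\theta)$. Any continuous distribution function that satisfies this equation with its own completions agrees with $F$ on $\{A>0\}$.*

Now set $W_0=1$ and $\Pi_0=\pi$. At time $t$, form $F_t$ and $\ell_{\theta,t}$ from $\Pi_{t-1}$ as above. After observing $Y_t$, put

$$
W_t(\theta)=W_{t-1}(\theta)\,\frac{1+\ell_{\theta,t}(Y_t)}2,\qquad
\Pi_t(d\theta)=\frac{W_t(\theta)\,\pi(d\theta)}{\int W_t\,d\pi}. \tag{2}
$$

By Proposition 2.1 and induction, $2^{-t}\le\int W_t\,d\pi\le1$.

**Remark 2.2.** Formula (2) is Bayes' rule when, under $\theta$, the observation $Y_t$ has conditional law $(F_{\theta,t}+F_t)/2$. By self-consistency, $F_t$ is exactly the corresponding posterior predictive distribution. The denominators in $\ell_{\theta,t}$ depend on $\theta$ only through its threshold. They are the normalising factors that make censored POT likelihoods comparable across thresholds. The averaging with one prevents a single observation beyond a fitted endpoint from eliminating a good model.

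### 2.3 Finite-sample theory of the predictive distribution

Define $\widehat H_n(\theta)$ as $H_n(\theta)$, with $F_t$ in place of $P_t$.

**Theorem 2.3.** *For every prior, every data-generating process and every $\delta\in(0,1)$, there is an event $\mathcal E_\delta$ of probability at least $1-\delta$ on which*

$$
\int\exp\Big\{\tfrac18\widehat H_n(\theta)-\tfrac52H_n(\theta)\Big\}\,\pi(d\theta)\le\delta^{-1/2}\qquad\text{for all }n.
$$

*In particular, on $\mathcal E_\delta$, for every $n$ and every measurable $S\subset\Theta$ with $\pi(S)>0$, some $\theta\in S$ satisfies*

$$
\widehat H_n(\theta)\le20\sup_SH_n+8\log\frac1{\pi(S)}+4\log\frac1\delta. \tag{3}
$$

By the triangle inequality, $F_t$ is then close to $P_t$ above the threshold of $\theta$. One predictive distribution is thus accurate above every threshold at which the prior gives weight to an adequate model, however irregular the bulk may be.

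### 2.4 Finite-sample theory of extrapolation

Theorem 2.3 says nothing about relative errors at probabilities below $1/n$. The far tail of $F_t$ may be governed by models whose thresholds are too high for the data to refute them. We therefore extrapolate from the part of $F_t$ where its shape has been stable.

For integers $s\ge1$, let $Q_t(s)=\inf\{y\in\mathbb R:1-F_t(y)\le e^{-s}\}$. When $Q_t(s)>-\infty$, let $\widehat V_{s,t}$ be the GP curve that agrees with $Q_t$ at $s$, $s+1$ and $s+2$. Its shape is

$$
\widehat\gamma_{s,t}=\log\frac{Q_t(s+2)-Q_t(s+1)}{Q_t(s+1)-Q_t(s)}.
$$

Put $x_{s,t}=1\wedge|\widehat\gamma_{s+1,t}-\widehat\gamma_{s,t}|$. When $Q_t(s)=-\infty$, put $x_{s,t}=1$ and $\widehat V_{s,t}=0$. Given a *budget* $B>0$, define

$$
m_t=\min\Big\{j\ge1:\ \sum_{r=1}^tx_{s,r}^2\le Be^s\ \text{ for all }s\ge j\Big\},\qquad
\widehat q_t(p)=\widehat V_{m_t,t}\big(\log(1/p)\big). \tag{4}
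$$

Only depths $s<\log(t/B)$ need checking. The forecast $\widehat q_t(p)$ is predictable.

We judge a quantile forecast by its true conditional exceedance probability:

$$
L_t(q,p)=1\wedge\Big|\log\frac{\bar P_t(q)}p\Big|,\qquad
R_n(p)=\Big(\frac1n\sum_{t=1}^nL_t(\widehat q_t(p),p)^2\Big)^{1/2}.
$$

Thus $R_n(p)\to0$ means that this probability is $(1+o(1))p$ at all but a vanishing fraction of times. The error of a model near level $p$ is

$$
R_n^\theta(p)=\Big(\frac1n\sum_{t=1}^n\ \sup_{|s-\log(1/p)|\le1}L_t\big(V_{\theta,t}(s),e^{-s}\big)^2\Big)^{1/2}.
$$

Fix $-1/2<\gamma_-<\gamma_+<\infty$. For $r\ge0$ put

$$
K(r)=\begin{cases}1+r,&\gamma_->0,\\ (1+r)^2,&\gamma_-=0,\\ e^{|\gamma_-|r},&\gamma_-<0.\end{cases}
$$

Unless stated otherwise, $c$, $C$ and $C_0$ are positive constants that depend only on $\gamma_-$ and $\gamma_+$.

**Theorem 2.4.** *There are constants $C_0$ and $C$ such that the following holds on $\mathcal E_\delta$. Let $n,J\ge1$ be integers, put $k=ne^{-J}$, and let $S\subset\Theta$ be a measurable set such that:*

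- *(a) for all $\theta\in S$ and $t\le n$, we have $J_{\theta,t}\le J$ and the shape of $V_{\theta,t}$ lies in $[\gamma_-,\gamma_+]$;*
- *(b) $\ \sup_SH_n+\log(1/\pi(S))+\log(1/\delta)\le B/C_0$.*

*Then, simultaneously for all $p\le e^{-J-1}$,*

$$
R_n(p)\le\sup_{\theta\in S}R_n^\theta(p)+C\sqrt{\frac Bk}\;K\Big(\log\frac k{np}\Big). \tag{5}
$$

**Remark 2.5.** The rule (4) uses none of $J$, $S$, $\gamma_-$ and $\gamma_+$. All four may be chosen after seeing the data, so as to minimise (5). Condition (b) expresses the usual balance of bias and variance. A model with relative bias $\eta$ has $H_n$ of order $k\eta^2$, so (b) asks that $\eta$ be at most of order $\sqrt{B/k}$. The forecast then performs as if it knew the largest such $k$.

### 2.5 Optimality

In this subsection, $R_n(p)$ is computed for an arbitrary forecaster that uses the past observations and knows the family of models.

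**Theorem 2.6.** *Let $1\le D\le n$ and $J\ge1$ be integers, and put $k=ne^{-J}$. There are $2^D$ tail models of depth $J$, with shapes in $[\gamma_-,\gamma_+]$, and laws $\mathbb P_\theta$ of independent observations, with the following properties for every $p\le e^{-J-2}$. Under $\mathbb P_\theta$ we have $H_n(\theta)=R_n^\theta(p)=0$. Every forecaster satisfies*

$$
\max_\theta\ \mathbb P_\theta\bigg(R_n(p)\ge c\,\min\Big\{1,\sqrt{\frac Dk}\,K\Big(\log\frac k{np}\Big)\Big\}\bigg)\ge\frac17.
$$

With the uniform prior and $B=C_0(D+\log(1/\delta))$, Theorem 2.4 matches this bound up to a constant for fixed $\delta$. In the minimax sense, unknown thresholds and arbitrary dependence therefore cost only a constant factor.

One might hope to remove $B$ as well. The next result shows that this would destroy even consistency. The reason is that the largest observations may reflect either a change in the tail or rare covariate effects that have not been learned.

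**Proposition 2.7.** *For all large $n$ there are a prior and a finite family of laws $\mathbb P_\theta$ with the following properties.*

- *For each $\theta$, some budget $B$ gives $R_n(1/n)\le Cn^{-1/4}(\log n)^{5/2}$ with $\mathbb P_\theta$-probability at least $1-1/n$.*
- *Every single forecaster has $\max_\theta\mathbb E_\theta R_n(1/n)^2\ge c$.*

*Here $c$ and $C$ are absolute constants.*

## 3 Extreme regression

### 3.1 A prior mass condition

Let $V$ be a GP curve with shape $\gamma$. Let $U$ be a continuously differentiable function on $[j-1,\infty)$ with $U'>0$. Assume that $\log U'$ is locally absolutely continuous, with derivative $\xi$, the local shape of $U$. We call $U$ *$\eta$-close to $V$ at depth $j$* if

$$
|U(j)-V(j)|\le\eta V'(j),\qquad\Big|\log\frac{U'(j)}{V'(j)}\Big|\le\eta,\qquad|\xi-\gamma|\le\eta\ \text{ a.e. on }[j-1,\infty).
$$

A law $P$ is $\eta$-close to $V$ at depth $j\ge1$ if $\bar P(U(s))=e^{-s}$ for all $s\ge j-1$, for some such $U$.

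Let $S_{n,J}(\eta)$ be the set of models that, for every $t\le n$, have depth $J$, have shape in $[\gamma_-,\gamma_+]$, and are such that $P_t$ is $\eta$-close to $V_{\theta,t}$ at depth $J$.

**Corollary 3.1.** *There are constants $c$ and $C$ such that the following holds on $\mathcal E_\delta$. Let $n,J\ge1$ be integers with $k=ne^{-J}\ge B$. If $S_{n,J}(c\sqrt{B/k})$ contains a set of prior mass at least $e^{-cB}/\delta$, then*

$$
R_n(p)\le C\sqrt{\frac Bk}\;K\Big(\log\frac k{np}\Big)\qquad\text{for all }p\le e^{-J-1}.
$$

Prior mass is thus the only requirement, whatever the regression structure of the threshold, scale and shape. No tests, entropy bounds or conditions on the design are needed.

### 3.2 Dynamic proportional tail model

**Condition 1.** There are constants $\gamma_0>-1/2$, $\rho<0$ and $M\ge1$, a function $U_0$ on $[0,\infty)$, and predictable sequences $\mu_t\in\mathbb R$, $\sigma_t>0$ and $c_t\in[e^{-M},e^M]$, such that:

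- (a) $\bar P_t\big(\mu_t+\sigma_tU_0(z+\log c_t)\big)=e^{-z}$ for all $z\ge M$;
- (b) $U_0$ is continuously differentiable, $U_0'>0$, and $\log U_0'$ is locally absolutely continuous with derivative $\xi_0$ satisfying $|\xi_0(z)-\gamma_0|\le Me^{\rho z}$.

Part (a) says that $\bar P_t(y)=c_t\bar F_0((y-\mu_t)/\sigma_t)$ for large $y$, where $F_0$ is an unknown baseline. It combines exactly proportional tails with scedasis $c_t$ (Einmahl, de Haan and Zhou, 2016) and location-scale dynamics (McNeil and Frey, 2000). Part (b) is a von Mises second-order condition with parameter $\rho$.

Let $\pi_0$ be any prior on predictable sequences $(\mu_t(\vartheta),\sigma_t(\vartheta),c_t(\vartheta))$. The model $\theta=(J,\vartheta,a,b,\gamma)$ has depth $J$ and curves

$$
V_{\theta,t}(z)=\mu_t(\vartheta)+\sigma_t(\vartheta)\Big\{a+e^b\int_0^{z+\log c_t(\vartheta)-J}e^{\gamma r}\,dr\Big\}.
$$

Under $\pi$ the five components are independent. The integer $J\ge1$ has mass $1/(J(J+1))$, the law of $\vartheta$ is $\pi_0$, and $a,b,\gamma$ are standard Cauchy.

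Take $\gamma_-=\gamma_0$ in the definition of $K$, and put

$$
\tau_n=(B/n)^{1/(1+2|\rho|)},\qquad\varepsilon_n=\tau_n^{|\rho|}.
$$

Let $\mathcal N_n$ be the set of $\vartheta$ such that, for all $t\le n$,

$$
K\Big(\log\frac1{\tau_n}\Big)\bigg\{\frac{|\mu_t(\vartheta)-\mu_t|}{\sigma_t}+\Big|\log\frac{\sigma_t(\vartheta)}{\sigma_t}\Big|\bigg\}+\Big|\log\frac{c_t(\vartheta)}{c_t}\Big|\le\varepsilon_n.
$$

**Theorem 3.2.** *Under Condition 1 there are constants $c$ and $C$, depending only on $U_0,\gamma_0,\rho$ and $M$, with the following property. Let $n\ge2$ and $C\log n\le B\le n$. Outside an event of probability at most $1/n$, if $\pi_0(\mathcal N_n)\ge e^{-cB}$, then*

$$
R_n(p)\le C\varepsilon_nK\big(\log(\tau_n/p)\big)\qquad\text{for all }p\le c\tau_n.
$$

**Example (parametric dynamics).** Let $\vartheta\in\mathbb R^d$ have true value $\vartheta_0$, at which $\pi_0$ has a positive continuous density. Suppose that the three discrepancies in $\mathcal N_n$ are at most $n^M\|\vartheta-\vartheta_0\|$ whenever $\|\vartheta-\vartheta_0\|\le n^{-M}$. Then $\pi_0(\mathcal N_n)$ is at least a power of $1/n$.

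Hence $B=(\log n)^2$ works for all large $n$, without knowledge of $\rho$, $\gamma_0$ or $U_0$. The forecasts at levels $p\le1/n$ are consistent whenever

$$
\begin{aligned}
&\log(1/p)=o(\varepsilon_n^{-1})&&\text{if }\gamma_0>0,\\
&\log(1/p)=o(\varepsilon_n^{-1/2})&&\text{if }\gamma_0=0,\\
&\tau_n^{1+|\rho|/|\gamma_0|}=o(p)&&\text{if }\gamma_0<0.
\end{aligned}
$$

All three ranges extend at least polynomially beyond $1/n$.

The assumption holds, for instance, for GARCH(1,1) volatility with positive coefficients and a given initial value, even in the explosive case. Indeed, $\sigma_t^2(\vartheta)$ is a polynomial in $\vartheta$ of degree at most $t$ with nonnegative coefficients. Its logarithm therefore changes by at most $t\max_i|\log(\vartheta_i/\vartheta_{0,i})|$.

**Example (nonparametric scedasis).** Let $\mu_t=0$, $\sigma_t=1$ and $c_t=c_0(X_t)$, with $\log c_0$ in a Hölder ball of order $\beta$ on $[0,1]^d$. The uniform prior on a minimal $\varepsilon_n$-net has $\log(1/\pi_0(\mathcal N_n))=O(\varepsilon_n^{-d/\beta})$. A budget of this order gives $\varepsilon_n\asymp n^{-1/(2+1/|\rho|+d/\beta)}$, for any predictable covariates $X_t$. In this example the net and the budget depend on $\beta$ and $\rho$.

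## Supplement: proofs

### S.1 Proof of Proposition 2.1

Let $\nu$ be the measure on $\mathbb R$ given by $\nu(\cdot)=\int(1-\tau_\theta)\mathbf 1\{u_\theta\in\cdot\}\,\Pi(d\theta)$, so that $dA=g\,dy+d\nu$. Since $A$ is nondecreasing and left-continuous, $\{A>0\}=(y_0,\infty)$ for some $y_0\ge-\infty$. We have $g=0$ outside this interval, and $u_\theta\ge y_0$ for $\Pi$-almost every $\theta$.

On $(y_0,\infty)$, the function $F$ is positive and locally absolutely continuous, with derivative $f$ and limit one at infinity. If $y_0$ is finite, $F$ is continuous there by monotone convergence, and constant to its left. This proves the first assertion.

The product rule gives $d(A/F)=d\nu/F$ on $(y_0,\infty)$. Since $A/F\to1$ at infinity,

$$
\frac{A(y)}{F(y)}+\int_{[y,\infty)}\frac{d\nu}F=1,\qquad y>y_0. \tag{6}
$$

Let $y>y_0$. Models with $u_\theta<y$ contribute $A(y)/F(y)$ to $\int\ell_\theta(y)\,d\Pi$ if $0<g(y)<\infty$, and zero otherwise. The remaining models contribute the integral in (6). This proves normalisation for $y>y_0$.

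For $y\le y_0$ we have $\int\ell_\theta(y)\,d\Pi=\int d\nu/F$. By (6), $\int\nu(dv)/F(v\vee y')\le1$ for every $y'>y_0$. Letting $y'\downarrow y_0$ proves normalisation here too. In particular, $F(u_\theta)>0$ for $\Pi$-almost every $\theta$.

Multiplying (6) by $F(y)$ gives $F(y)=\int F_\theta(y)\,d\Pi$ for $y>y_0$. Both sides are continuous, and constant on $(-\infty,y_0]$, so the identity holds everywhere.

Finally, let $\widetilde F$ be a continuous self-consistent distribution function. Then $\widetilde F\ge A>0$ on $(y_0,\infty)$, and $\widetilde F$ satisfies (6). Differentiating that identity gives $d\widetilde F/\widetilde F=(g/A)\,dy$. Hence $\widetilde F=F$ on $(y_0,\infty)$. ∎

### S.2 Proof of Theorem 2.3

Fix $\theta$ and $t$. Write $u=u_{\theta,t}$, $G=G_{\theta,t}$, $P=P_t^u$ and $h=h(P,G)$. Let

$$
\varphi=\frac2{1+\ell_{\theta,t}}-1\in[-1,1],
$$

which depends on $y$ only through $y\vee u$. Let $a$ and $b$ be the densities of $F_t^u$ and $G$ with respect to Lebesgue measure plus a unit mass at $u$. Then $\varphi=(a-b)/(a+b)$ almost everywhere on $\{a+b>0\}$. With $T=\int(a-b)^2/(a+b)$, we have

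$$
T\ge h^2(F_t^u,G),\qquad\int\varphi\,dG=-\frac T2,\qquad\int\varphi^2\,dG\le T.
$$

The middle identity follows from $2b=(a+b)-(a-b)$.

Now $dP-dG=(\sqrt{dP}-\sqrt{dG})^2+2\sqrt{dG}\,(\sqrt{dP}-\sqrt{dG})$. By the Cauchy–Schwarz inequality,

$$
\int\varphi\,dP\le-\frac T2+h^2+2\sqrt T\,h\le-\frac14h^2(F_t^u,G)+5h^2.
$$

Since $1+x\le e^x$, it follows that

$$
Z_n(\theta)=W_n(\theta)^{-1}\exp\big\{\tfrac14\widehat H_n(\theta)-5H_n(\theta)\big\}
$$

is a nonnegative supermartingale with $Z_0=1$. By Tonelli's theorem, so is $\int Z_n\,d\pi$. By Ville's maximal inequality, the event $\mathcal E_\delta=\{\sup_n\int Z_n\,d\pi\le1/\delta\}$ has probability at least $1-\delta$.

Recall that $\int W_n\,d\pi\le1$. On $\mathcal E_\delta$, the Cauchy–Schwarz inequality gives

$$
\int e^{\widehat H_n/8-5H_n/2}\,d\pi=\int\sqrt{W_nZ_n}\,d\pi\le\delta^{-1/2}.
$$

At some point of $S$ the integrand is at most $\delta^{-1/2}/\pi(S)$. Taking logarithms gives (3). ∎

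### S.3 Three lemmas on GP curves

Let $\kappa$ be the midpoint of the interval $(\max(0,-\gamma_-),1/2)$. The function $K$ is continuous and increasing, with $K(0)=1$ and $K(r+r')\le K(r)K(r')$. For $r\ge0$ and $\gamma\ge\gamma_-$, direct calculation gives

$$
c(1+r)\le K(r)\le Ce^{\kappa r},\qquad e^{-\gamma r}+\int_0^r(1+v)e^{-\gamma(r-v)}\,dv\le CK(r). \tag{7}
$$

Throughout this subsection, $V$ is a GP curve with shape $\gamma\in[\gamma_-,\gamma_+]$. Hellinger bounds of the type in part (b) below are classical; see Falk, Hüsler and Reiss (2011).

**Lemma S.1.** *Let $U$ be $\eta$-close to $V$ at depth $j$.*

*(a) Let $z\ge j$ and $\omega=\eta K(z-j)\le c$. There are $z'$ and $z''$ with $V(z)=U(z')$ and $U(z)=V(z'')$, and*

$$
|z'-z|+|z''-z|+\Big|\log\frac{U'(z')}{V'(z)}\Big|\le C\omega\le\frac12.
$$

*(b) Let $j\ge1$, $\eta\le c$, and $\bar P(U(s))=e^{-s}$ for $s\ge j-1$. If $G$ is the law of $V(E\vee j)$, then $h^2(P^{V(j)},G)\le Ce^{-j}\eta^2$.*

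*Proof.* (a) For $s\in[j-1,z+1]$,

$$
|\log(U'(s)/V'(s))|\le\eta(1+|s-j|)\le C\omega\le1.
$$

Integrating and using (7),

$$
|U(z)-V(z)|\le\eta V'(j)+2\eta\int_j^z(1+s-j)V'(s)\,ds\le C\omega V'(z).
$$

On $[z-1,z+1]$, both $U'$ and $V'$ are at least a constant times $V'(z)$. The intermediate value theorem gives $z'$ and $z''$ within $C\omega$ of $z$. Finally, $\log(U'(z')/V'(z))=\log(U'(z')/V'(z'))+\gamma(z'-z)$.

(b) We may assume $\eta>0$. Let $c_0$ be the constant $c$ of part (a), and define $r_0\ge0$ by $\eta K(r_0)=c_0$. We split the Hellinger integral into three parts.

For $z\in(j,j+r_0]$, the densities of $G$ and $P$ at $V(z)$ are $e^{-z}/V'(z)$ and $e^{-z'}/U'(z')$. By (a), their log-ratio is at most $C\eta K(z-j)\le1/2$ in absolute value. This range contributes at most

$$
Ce^{-j}\eta^2\int_0^\infty e^{-r}K(r)^2\,dr,
$$

and the integral is finite because $2\kappa<1$.

By (a), both laws give mass at most $2e^{-j-r_0}$ to $(V(j+r_0),\infty)$. Moreover $e^{-r_0}\le CK(r_0)^{-2}\le C\eta^2$.

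The atoms at $V(j)$ differ by at most $Ce^{-j}\eta$, again by (a), and that of $G$ is at least $1-e^{-1}$. They contribute at most $Ce^{-2j}\eta^2$. ∎

**Lemma S.2.** *Suppose that $|y_i-V(j+i)|\le\eta V'(j)$ for $i=0,1,2$, with $\eta\le c$. Then $y_0<y_1<y_2$, and the GP curve $\widetilde V$ with $\widetilde V(j+i)=y_i$ is $C\eta$-close to $V$ at depth $j$.*

*Proof.* The two spacings of $V$ are bounded above and below by constant multiples of $V'(j)$. So $y_1-y_0$ and $y_2-y_1$ equal them up to factors $1+O(\eta)$. The claim follows from the formulas

$$
\widetilde\gamma=\log\frac{y_2-y_1}{y_1-y_0},\qquad\widetilde V'(j)=\frac{y_1-y_0}{\int_0^1e^{\widetilde\gamma r}\,dr}.\qquad∎
$$

**Lemma S.3.** *Let $G$ be the law of $V(E\vee J')$, where $0<J'\le s-1$. Let $F$ be a law on $[-\infty,\infty)$, with quantile $Q(z)$ at depth $z$. If $\eta=e^{s/2}h(F^{V(J')},G)\le c$, then $|Q(s+i)-V(s+i)|\le C\eta V'(s)$ for $i=0,1,2$.*

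*Proof.* For $z\ge J'$, the triangle inequality in $L^2$ on the set $(V(z),\infty)$ gives

$$
\big|\bar F(V(z))^{1/2}-e^{-z/2}\big|\le h(F^{V(J')},G).
$$

Hence $|\log\bar F(V(z))+z|\le C\eta$ for $z\in[s-1,s+3]$. It follows that $Q(s+i)$ lies between $V(s+i-2C\eta)$ and $V(s+i+2C\eta)$. ∎

### S.4 Proof of Theorem 2.4

Work on $\mathcal E_\delta$. By (3) and (b), some $\theta\in S$ has $\widehat H_n(\theta)\le20B/C_0$. Write

$$
V_t=V_{\theta,t},\qquad h_t=h(F_t^{u_{\theta,t}},G_{\theta,t}),\qquad j=J+1.
$$

**Step 1: the selected depth is at most $j$.** Let $s\ge j$. If $e^{s/2}h_t\le c$, apply Lemmas S.3 and S.2 at depths $s$ and $s+1$. They show that $\widehat\gamma_{s,t}$ and $\widehat\gamma_{s+1,t}$ are both within $Ce^{s/2}h_t$ of the shape of $V_t$. Otherwise, use $x_{s,t}\le1$. In both cases $x_{s,t}\le Ce^{s/2}h_t$, so

$$
\sum_{t\le n}x_{s,t}^2\le Ce^s\widehat H_n(\theta)\le Be^s
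$$

once $C_0\ge20$ is large enough. Hence $m_t\le j$ for all $t\le n$.

**Step 2: the lower depths have a summable cost.** Fix $s$, and consider the last $t\le n$ with $m_t\le s$, if there is one. Applying (4) at that time gives

$$
\sum_{t\le n}x_{s,t}^2\,\mathbf 1\{m_t\le s\}\le Be^s.
$$

Define

$$
\zeta_t=e^{j/2}h_t+\sum_{s=m_t}^{j-1}e^{\kappa(j-s)}x_{s,t}.
$$

By Minkowski's inequality and $\kappa<1/2$,

$$
\Big(\sum_{t\le n}\zeta_t^2\Big)^{1/2}\le\sqrt{Be^j}+\sum_{s=1}^{j-1}e^{\kappa(j-s)}\sqrt{Be^s}\le C\sqrt{Be^j}. \tag{8}
$$

**Step 3: if $\zeta_t\le c$, then $\widehat V_{m_t,t}$ is $C\zeta_t$-close to $V_t$ at depth $j$.** Drop $t$ from the notation, and write $\widehat V=\widehat V_m$. Lemma S.3 gives

$$
|Q(j+i)-V(j+i)|\le C\zeta V'(j),\qquad i=0,1,2. \tag{9}
$$

If $m=j$, Lemma S.2 finishes the step. So let $m<j$.

For $m\le s<j$ we have $x_s\le\zeta<1$. Hence $Q(m)>-\infty$ and $x_s=|\widehat\gamma_{s+1}-\widehat\gamma_s|$. By (9) and Lemma S.2, $\widehat\gamma_j$ is within $C\zeta$ of the shape of $V$. Since $\sum_{s=m}^{j-1}x_s\le\zeta$, the same holds for every $\widehat\gamma_s$ with $m\le s\le j$. For small $c$, all these shapes therefore lie in $[-\kappa,\gamma_++1]$.

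Put $\Delta_s=Q(s+1)-Q(s)$ and $\widehat\Delta_s=\widehat V(s+1)-\widehat V(s)$. Then

$$
\Delta_{s+1}=e^{\widehat\gamma_s}\Delta_s,\qquad\widehat\Delta_{s+1}=e^{\widehat\gamma_m}\widehat\Delta_s,\qquad\widehat\Delta_m=\Delta_m.
$$

For $m\le s\le j+1$, it follows that $\Delta_s\le C\Delta_je^{\kappa(j-s)}$ and

$$
\Big|\log\frac{\widehat\Delta_s}{\Delta_s}\Big|\le\sum_{r=m}^{s-2}(s-1-r)x_r\le\frac\zeta\kappa\le1.
$$

Since $\widehat V(m)=Q(m)$, we obtain for $i=0,1,2$

$$
\begin{aligned}
|\widehat V(j+i)-Q(j+i)|
&\le C\Delta_j\sum_{s=m}^{j+1}e^{\kappa(j-s)}\sum_{r=m}^{s-2}(s-1-r)x_r\\
&\le C\Delta_j\sum_{r=m}^{j-1}e^{\kappa(j-r)}x_r\sum_{l\ge2}(l-1)e^{-\kappa l}
\ \le\ C\Delta_j\zeta.
\end{aligned}
$$

By (9), $\Delta_j\le CV'(j)$. So (9) also holds with $\widehat V$ in place of $Q$, and Lemma S.2 proves the claim.

**Step 4: extrapolation.** Let $z=\log(1/p)\ge j$. Suppose that $\zeta_tK(z-j)\le c$. By Step 3 and Lemma S.1(a), $\widehat q_t(p)=V_t(z'')$ for some $z''$ with $|z''-z|\le C\zeta_tK(z-j)\le1$. Therefore

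$$
L_t(\widehat q_t(p),p)\le\sup_{|s-z|\le1}L_t(V_t(s),e^{-s})+C\zeta_tK(z-j).
$$

After increasing $C$, this also holds when $\zeta_tK(z-j)>c$, because $L_t\le1$. Minkowski's inequality and (8) give

$$
R_n(p)\le R_n^\theta(p)+C\sqrt{Be^j/n}\;K(z-j).
$$

Since $e^j/n=e/k$ and $z-j\le\log(k/(np))$, this proves (5). ∎

### S.5 Proofs of the lower bounds

**Proof of Theorem 2.6.** We use Assouad's hypercube method. Put $\gamma=\gamma_-$ and $\eta=c_1\min(1,\sqrt{D/k})$, where $c_1\le\gamma_+-\gamma_-$ is small. Let $V_0$ and $V_1$ be the GP curves with value $0$ and slope $1$ at depth $J$, and with shapes $\gamma$ and $\gamma+\eta$. Let $G_i$ be the law of $V_i(E\vee J)$.

Split $\{1,\dots,n\}$ into $D$ blocks of length at most $2n/D$. For $\theta\in\{0,1\}^D$, the model uses the curve $V_{\theta_b}$ in block $b$. Under $\mathbb P_\theta$, the observations are independent, with law $G_{\theta_b}$ in block $b$. Then $H_n(\theta)=R_n^\theta(p)=0$.

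By Lemma S.1(b), $h^2(G_0,G_1)\le Ce^{-J}\eta^2$. If $\theta$ and $\theta'$ differ in one coordinate, then

$$
h^2(\mathbb P_\theta,\mathbb P_{\theta'})\le Ck\eta^2/D\le1/4
$$

for small $c_1$. Their total variation distance is therefore at most $1/2$.

Let $z=\log(1/p)$. We claim that for every $q$, its losses under $G_0$ and $G_1$ sum to at least $2\lambda$, where $\lambda=c\min\{1,\eta K(z-J)\}$. This is clear if either loss equals one.

Otherwise $q=V_0(z_0)=V_1(z_1)$, and the losses are $|z_i-z|<1$. Then $r=z_1-J\ge1$. Also $z_0\ge z_1$, because $V_1\ge V_0$ on $[J,\infty)$. We have

$$
\eta\int_0^rve^{\gamma v}\,dv\le V_1(z_1)-V_0(z_1)=V_0(z_0)-V_0(z_1)\le Ce^{\gamma r}(z_0-z_1).
$$

In each of the three cases defining $K$, we have $\int_0^rve^{-\gamma(r-v)}\,dv\ge cK(r)$ for $r\ge1$. Hence $z_0-z_1\ge c\eta K(z-J)$, which proves the claim.

Fix $t$ in block $b$, and pair each $\theta$ with the $\theta'$ that differs from it only in coordinate $b$. By the claim and the total variation bound,

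$$
\mathbb P_\theta(L_t\ge\lambda)+\mathbb P_{\theta'}(L_t\ge\lambda)\ge1/2.
$$

Average over $\theta$ and $t$. For some $\theta$, the fraction of times with $L_t\ge\lambda$ has mean at least $1/4$. This fraction is then at least $1/8$ with probability at least $1/7$, and on that event $R_n(p)\ge\lambda/\sqrt8$. Finally, $K\ge1$ gives $\lambda\ge c\min\{1,\sqrt{D/k}\,K(z-J)\}$. ∎

**Proof of Proposition 2.7.** Put $v=\frac12\log n$ and $w=e^{-v}$, and let $E_t$ be independent standard exponential variables. For $I\subset\{1,\dots,n\}$, let $\mathbb P_I$ be the law of $Y_t=E_t+v\mathbf 1\{t\in I\}$. The model $\theta_I$ with depth $1$ and curves $z+v\mathbf 1\{t\in I\}$ is exact under $\mathbb P_I$.

Let $\mathbb P_*$ be the mixture of the $\mathbb P_I$ in which each $t$ belongs to $I$ independently with probability $w$. Under $\mathbb P_*$ the observations are i.i.d., with survival function $(2-w)e^{-y}$ for $y\ge v$. So the model $\theta_*$ with depth $\lceil v\rceil$ and curve $z+\log(2-w)$ is exact under $\mathbb P_*$.

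Set $\pi(\theta_*)=\frac12$ and $\pi(\theta_I)=\frac12w^{|I|}(1-w)^{n-|I|}$. The family consists of $\mathbb P_*$ and those $\mathbb P_I$ with $|I|\le2\sqrt n$. For these $I$, we have $\log(1/\pi(\theta_I))\le C\sqrt n\log n$.

The first assertion follows from Theorem 2.4 with $\gamma_-=0$, $\gamma_+=1$ and $\delta=1/n$. Take $B=C\log n$ under $\mathbb P_*$, where $k\asymp\sqrt n$. Take $B=C\sqrt n\log n$ under $\mathbb P_I$, where $k\asymp n$.

For the second assertion, let $L^*(q)$ and $L^\circ(q)$ be the losses at $p=1/n$ under the marginal law of $\mathbb P_*$ and under the standard exponential law. If both are below one, they equal $|q-\log n-\log(2-w)|$ and $|q-\log n|$. Hence $L^*(q)^2+L^\circ(q)^2\ge c$ for all $q$.

In the mixture, the event $\{t\notin I\}$ has probability at least $1/2$ and is independent of $Y_1,\dots,Y_{t-1}$. On that event, the loss at time $t$ under $\mathbb P_I$ is $L^\circ$. Writing $\mathbb E$ for the average over $I$, we get

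$$
\mathbb E_*R_n(1/n)^2+2\,\mathbb E\big[\mathbb E_IR_n(1/n)^2\big]\ge c.
$$

By Chebyshev's inequality, $|I|>2\sqrt n$ has probability at most $n^{-1/2}$. Since $R_n\le1$, the assertion follows. ∎

### S.6 Proofs for Section 3

**Proof of Corollary 3.1.** Put $\eta=c\sqrt{B/k}\le c$. For $\theta\in S_{n,J}(\eta)$, Lemma S.1(b) gives $H_n(\theta)\le Ck\eta^2=Cc^2B$. Condition (b) of Theorem 2.4 therefore holds when $c$ is small.

By Lemma S.1(a), and trivially when $\eta K(s-J)$ is not small,

$$
L_t(V_{\theta,t}(s),e^{-s})\le C\eta K(s-J),\qquad s\ge J.
$$

Hence $R_n^\theta(p)\le C\eta K(\log(k/(np)))$ for $p\le e^{-J-1}$. Now apply (5). ∎

**Proof of Theorem 3.2.** Take $\gamma_+=\gamma_0+1$, $\delta=1/n$ and $J=\lceil\log(1/\tau_n)\rceil+J_0$, where the integer $J_0\ge M+1$ is fixed below. Since $B/n=\tau_n\varepsilon_n^2$,

$$
e^{J_0/2}\varepsilon_n\le\sqrt{B/k}\le e^{(J_0+1)/2}\varepsilon_n. \tag{10}
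$$

The function $|\xi_0-\gamma_0|$ is integrable. Hence

$$
U_0'(z)\asymp e^{\gamma_0z},\qquad\frac{1+|U_0(z)|}{U_0'(z)}\le CK(z). \tag{11}
$$

Let $S$ consist of the models of depth $J$ with $\vartheta\in\mathcal N_n$ and

$$
|a-U_0(J)|\le\varepsilon_nU_0'(J),\qquad|b-\log U_0'(J)|\le\varepsilon_n,\qquad0\le\gamma-\gamma_0\le\varepsilon_n.
$$

Fix $\theta\in S$, and put $\widetilde V(z)=a+e^b\int_0^{z-J}e^{\gamma r}\,dr$. For $z\ge J-M-1$ we have $|\xi_0(z)-\gamma|\le(M+1)\varepsilon_n$. Integrating twice shows that, for $|z-J|\le M+1$,

$$
\Big|\log\frac{U_0'(z)}{\widetilde V'(z)}\Big|\le C\varepsilon_n,\qquad|U_0(z)-\widetilde V(z)|\le C\varepsilon_nU_0'(J).
$$

Now compare $U_t(z)=\mu_t+\sigma_tU_0(z+\log c_t)$ with $V_{\theta,t}$. Their local shapes on $[J-1,\infty)$ differ by at most $C\varepsilon_n$, and so do their log-slopes at $J$. Also $V_{\theta,t}'(J)\asymp\sigma_tU_0'(J)$. By (11) and the definition of $\mathcal N_n$,

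$$
\frac{|U_t(J)-V_{\theta,t}(J)|}{V_{\theta,t}'(J)}\le C\varepsilon_n+C\varepsilon_n\frac{K(J)}{K(\log(1/\tau_n))}\le Ce^{\kappa J_0}\varepsilon_n.
$$

None of these constants depends on $J_0$. Thus $S\subset S_{n,J}(Ce^{\kappa J_0}\varepsilon_n)$. Since $\kappa<1/2$, by (10) we can fix $J_0$ so that $Ce^{\kappa J_0}\varepsilon_n\le c\sqrt{B/k}$, where $c$ is the constant of Corollary 3.1.

We have $\varepsilon_n\ge n^{-1/2}$ and $J\le\log n+J_0+1$. By (11), the constraints on $(J,a,b,\gamma)$ have prior probability at least $n^{-C}$. Hence $\pi(S)\ge n^{-C}\pi_0(\mathcal N_n)$. For suitable constants in the theorem, this implies the prior mass condition of Corollary 3.1.

If $B\le k$, that corollary and (10) give the result for all $p\le e^{-J_0-2}\tau_n$. If $B>k$, then $\varepsilon_n$ is bounded below by (10), and the result follows from $R_n\le1$. ∎
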